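\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{Grothendieck--Neeman duality by flipping a pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and complete proof of the Grothendieck--Neeman duality
theorem of Balmer, Dell'Ambrogio and Sanders, together with their
Wirthm\"uller theorem and their trichotomy of adjoints. Grothendieck duality
says that certain pairings $b\ot a\to\one$ are perfect. The ur-Wirthm\"uller
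isomorphism says that the same pairings are perfect when read as
$a\ot b\to\one$. So the two statements are equivalent by symmetry. The proof
uses neither dual Brown representability nor any enhancement.
\end{abstract}

\maketitle

\section{Introduction}

We work under the hypotheses of \cite{BDS}. The categories $\cC$ and $\cD$
are \emph{rigidly-compactly generated}. That is, each is a compactly generated
triangulated category with a compatible closed symmetric monoidal structure,
and its compact objects are exactly its rigid objects. Compatibility is meant
as in \cite[App.~A.2]{HPS}, so $\ot$ and the internal hom $[-,-]$ are exact in
each variable (up to a sign in the contravariant one). The functor
\[
f^*\colon\cD\to\cC
\]
is exact, strong symmetric monoidal, and preserves coproducts. There are then
adjunctions $f^*\dashv f_*\dashv f^{(1)}$ (see \S\ref{s:standard}). Put
$\omega=f^{(1)}\one$.

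\begin{thm}[{Grothendieck--Neeman duality \cite[Thms.~1.7 and 3.3]{BDS}}]
\label{A}
The following are equivalent.
\begin{enumerate}
\item[(a)] $f^*$ has a left adjoint $f_{(1)}$.
\item[(b)] $f^*$ preserves products.
\item[(c)] $f^{(1)}$ has a right adjoint $f_{(-1)}$.
\item[(d)] $f^{(1)}$ preserves coproducts.
\item[(e)] $f_*$ preserves compact objects.
\item[(f)] There is a natural isomorphism $f^{(1)}\cong\omega\ot f^*(-)$.
\item[(g)] There is a natural isomorphism $f^*\cong[\omega,f^{(1)}(-)]$.
\end{enumerate}
When they hold, there are canonical isomorphisms, natural in $x\in\cC$ and
$y,z\in\cD$:
\begin{align}
f^{(1)}y&\cong\omega\ot f^*y,
 & f_{(-1)}x&\cong f_*[\omega,x]; \label{F1}\\[4pt]
f_{(1)}x&\cong f_*(\omega\ot x),
 & f^*y&\cong[\omega,f^{(1)}y]; \label{F2}\\[4pt]
f^{(1)}(y\ot z)&\cong f^{(1)}y\ot f^*z,
 & [y,f_{(-1)}x]&\cong f_*[f^{(1)}y,x], \label{F3}\\
 && [z,f_{(-1)}x]&\cong f_{(-1)}[f^*z,x]; \notag\\[4pt]
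f_{(1)}x\ot y&\cong f_{(1)}(x\ot f^*y),
 & [f_{(1)}x,z]&\cong f_*[x,f^*z], \label{F4}\\
 && f^*[y,z]&\cong[f^*y,f^*z]; \notag\\[4pt]
f_{(1)}(x\ot f^*y)&\cong f_*(x\ot f^{(1)}y),
 & f_*[x,f^*z]&\cong f_{(-1)}[x,f^{(1)}z], \label{F5}\\
 && [f^*y,f^*z]&\cong[f^{(1)}y,f^{(1)}z]. \notag
\end{align}
In particular, $f^*y\cong[\omega,\omega\ot f^*y]$ and
$\one\cong[\omega,\omega]$.
\end{thm}

The left-hand formulas in \eqref{F1} and \eqref{F2} are called
\emph{Grothendieck duality} and the \emph{ur-Wirthm\"uller isomorphism}.

\begin{thm}[{Wirthm\"uller isomorphism \cite[Thm.~1.9]{BDS}}]\label{B}
Assume the conditions of Theorem~\ref{A}. The following are equivalent.
\begin{enumerate}
\item[(W1)] $f_{(1)}$ has a left adjoint; equivalently, it preserves products.
\item[(W2)] $f_{(-1)}$ has a right adjoint; equivalently, it preserves
coproducts; equivalently, $f^{(1)}$ preserves compact objects.
\item[(W3)] $\omega$ is compact.
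\item[(W4)] $\omega$ is $\ot$-invertible.
\item[(W5)] For some invertible $u\in\cC$ we have $f_{(1)}\cong f_*(u\ot-)$,
that is, $f_*\cong f_{(1)}(u^{-1}\ot-)$.
\item[(W6)] $f^*$ lies in a chain of adjoints that is infinite in both
directions.
\end{enumerate}
The chain is then $\cdots\dashv f^{(n)}\dashv f_{(-n)}\dashv
f^{(n+1)}\dashv\cdots$, where
\begin{equation}\label{tower}
f^{(n)}=\omega^{\ot n}\ot f^*(-),\qquad
f_{(n)}=f_*(\omega^{\ot n}\ot-)\qquad(n\in\mathbb Z),
\end{equation}
and all its members preserve products, coproducts and compact objects.
Moreover, {\rm(S1)$\Rightarrow$(S2)$\Rightarrow$(S3)$\Rightarrow$(W3)} for the
following conditions.
\begin{enumerate}
\item[(S1)] $f_*$ is faithful; equivalently, every object of $\cC$ is a
retract of some $f^*y$.
\item[(S2)] An object $x$ is compact whenever $f_*x$ is compact.
\item[(S3)] An object $x$ is compact whenever $f_*(x\ot c)$ is compact for all
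compact $c$.
\end{enumerate}
\end{thm}

\begin{cor}[{Trichotomy \cite[Cor.~1.13]{BDS}}]\label{C}
The maximal chain of adjoints through $f^*$ has exactly three members, has
exactly five members, or is infinite in both directions.
\end{cor}

\subsection*{Previous proofs}
The equivalence of (c)--(f) goes back to Neeman \cite{N96}. Fausk, Hu and May
\cite{FHM} studied the Grothendieck and Wirthm\"uller isomorphisms formally,
as two separate contexts. The results as stated are due to Balmer,
Dell'Ambrogio and Sanders \cite{BDS}. Beyond the standard facts of
\S\ref{s:standard}, their proof has four ingredients.
\begin{enumerate}
\item[(i)] Brown representability for the dual category \cite{Kr}, which
produces the left adjoints.
\item[(ii)] A two-part lemma on adjoints that exist only on compact objects
\cite[Lem.~2.6]{BDS}. It is used three times, each time after conjugating
adjunctions by the duality of compact objects.
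\item[(iii)] For Grothendieck duality, a chain of six isomorphisms and a
diagram chase identifying their composite with the canonical map. The chase is
omitted \cite[Prop.~3.2]{BDS}.
\item[(iv)] For the ur-Wirthm\"uller isomorphism, a second chain of six
isomorphisms and a much longer diagram chase. This one is outlined, with the
remaining details left to the reader \cite[proof of Thm.~3.3]{BDS}.
\end{enumerate}
Sanders \cite[\S2]{Sa} extended the two isomorphisms to finite colocalizations
by similar methods. He pointed out that both come from the single map
$\omega\ot f^*y\to f^{(1)}y$.

Conceptual arguments are available in the presence of more structure. For
stable $\infty$-categories, Grothendieck duality expresses the linearity of a
right adjoint (\cite[App.~B]{CLL}, \cite[\S2.3]{Ro}), and $\cC$ is self-dual as
a $\cD$-module \cite[\S2]{HSSS}. In a six-functor formalism, analogues of
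\eqref{F1} and \eqref{F2} come from an adjunction in the $2$-category of
kernels, whose data are symmetric in the two kernels involved
(\cite[Lecture~VI]{Sch}, \cite[\S\S4.4--4.5]{HM}). The self-duality and the
kernels require $\cC\ot_{\cD}\cC$ or a fibre product of spaces. Neither is
available under the hypotheses above. Indeed, \cite[\S7]{BDS} treats a functor
$f^*$ that is not induced by a functor of underlying models.

\subsection*{What is new}
The contribution of this paper is the proof. It dispenses with all of
(i)--(iv) and uses two short lemmas instead.

Lemma~\ref{sym} shows that Grothendieck duality and the ur-Wirthm\"uller
isomorphism both assert the perfectness of the same pairings
\[
f_*c\ot f_*(c^\vee\ot\omega)\longrightarrow f_*\omega\longrightarrow\one
\qquad(c\in\cC\text{ compact}).
\]
A single two-line computation therefore gives both adjunctions
$f_*\dashv\omega\ot f^*$ and $f_*(\omega\ot-)\dashv f^*$, by an explicit
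formula. Thus $f_{(1)}$ need not be constructed first and identified
afterwards. The lemma is an elementary counterpart of the symmetry of kernels
mentioned above, with ordinary dual pairs in $\cD$ in place of adjoint kernels.

Lemma~\ref{prod} says that an object $b$ is compact if
$\operatorname{Hom}(\one,-\ot b)$ preserves products. It gives the two
converse implications (b)$\Rightarrow$(e) and (W1)$\Rightarrow$(W3) in one line
each. It is an analogue of Lenzing's criterion for finitely presented modules
\cite{Le}, and I do not claim its statement as new. The point is that it has a
direct proof without dual Brown representability.

To my knowledge this argument has not appeared before. It needs no additional
hypothesis, and it produces the same canonical isomorphisms as \cite{BDS}.

\section{Standard facts}\label{s:standard}

Nothing in this section is new. Let $\cS$ and $\cT$ be rigidly-compactly
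generated. We suppress associativity and unit constraints, write $\sigma$ for
the symmetry, and let the name of an object also denote its identity map.

\subsection*{Compact generation}
We quote three facts about triangulated categories. A triangulated subcategory
of $\cT$ that is closed under coproducts and contains the compact objects is
all of $\cT$ \cite[\S3]{N96}. A cohomological functor on $\cT$ that turns
coproducts into products is representable (Brown representability,
\cite[Thm.~3.1]{N96}); in particular, $\cT$ has products. Adjoints of exact
functors are exact \cite[Lem.~5.3.6]{N01}. These facts have the following usual
consequences.

\begin{enumerate}
\item[(T1)] \emph{Let $\alpha$ be a natural transformation between homological
functors $\cT\to\mathrm{Ab}$ that preserve coproducts, or between
cohomological functors that turn coproducts into products. If $\alpha$ is
invertible on compact objects, it is invertible.} Apply the first fact to the
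objects $x$ such that $\alpha_{\Sigma^nx}$ is invertible for all $n$.

\item[(T2)] \emph{An exact functor $F\colon\cS\to\cT$ has a right adjoint if
and only if it preserves coproducts.} Represent the functors $\cT(F-,x)$.

\item[(T3)] \emph{If $F\dashv G$ are exact, then $F$ preserves compact objects
if and only if $G$ preserves coproducts.} For compact $c$, adjunction
identifies $\bigoplus\cT(Fc,x_i)\to\cT(Fc,\coprod x_i)$ with
$\cS(c,\coprod Gx_i)\to\cS(c,G\coprod x_i)$, and compact objects detect
isomorphisms.
\end{enumerate}

\subsection*{Perfect pairings}
A pairing $e\colon b\ot a\to\one$ in $\cT$ is \emph{perfect} if the
contraction
\[
e_\sharp\colon\cT(z,a\ot y)\to\cT(b\ot z,y),\qquad
h\mapsto(e\ot y)(b\ot h),
\]
is bijective for all $y$ and $z$. Put $b^\vee=[b,\one]$. By definition, $b$ is
rigid if $b^\vee\ot y\to[b,y]$ is invertible for all $y$, that is, if
$\ev\colon b\ot b^\vee\to\one$ is perfect. We use three textbook properties
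(see \cite[\S III.1]{LMS}).
\begin{enumerate}
\item[(P1)] \emph{$e$ is perfect if and only if $b$ is rigid and $e_\sharp$ is
bijective for $y=\one$ and all $z$.}
\item[(P2)] \emph{If $e$ is perfect, so are its flip
$e\sigma\colon a\ot b\to\one$ and its image under any strong monoidal
functor.}
\item[(P3)] \emph{If $\id_b$ is in the image of
$\ev_\sharp\colon\cT(\one,b^\vee\ot b)\to\cT(b,b)$, then $b$ is rigid.}
\end{enumerate}
For (P1), bijectivity for $y=\one$ says that $(a,e)\cong(b^\vee,\ev)$. For the
other two, consider the triangle identities for a map
$\eta\colon\one\to a\ot b$:
\[
(e\ot b)(b\ot\eta)=\id_b,\qquad(a\ot e)(\eta\ot a)=\id_a.
\]
If both hold, then $k\mapsto(a\ot k)(\eta\ot z)$ is inverse to $e_\sharp$. The
first says that $e_\sharp\eta=\id_b$. It implies that $e_\sharp$ sends both
sides of the second to $e$, so it implies the second when $e_\sharp$ is
injective for $y=\one$. This gives (P3). It also shows that $e$ is perfect
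exactly when some $\eta$ satisfies both identities, which gives (P2).

\subsection*{The basic adjoints and the projection formula}
Write $\bar y=f^*y$ and $\bar h=f^*h$ for objects and morphisms of $\cD$, and
identify $f^*(y\ot z)$ with $\bar y\ot\bar z$ and $f^*\one$ with $\one$. By
(T2), $f^*$ has a right adjoint $f_*$, with counit
$\eps_x\colon f^*f_*x\to x$. We call $\eps_x\bar k\colon\bar z\to x$ the
\emph{transpose} of $k\colon z\to f_*x$. By (P1) and (P2), $f^*$ preserves
compact objects. So $f_*$ preserves coproducts by (T3), and it has a right
adjoint $f^{(1)}$ by (T2).

Let $\pi_{x,y}\colon f_*x\ot y\to f_*(x\ot\bar y)$ be the map with transpose
$\eps_x\ot\bar y$. The \emph{projection formula} says that $\pi$ is
invertible. Equivalently, by Yoneda, the map
\begin{equation}\label{proj}
P\colon\cD(z,f_*x\ot y)\to\cC(\bar z,x\ot\bar y),\qquad
h\mapsto(\eps_x\ot\bar y)\,\bar h,
\end{equation}
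is always bijective. To see this, first let $y$ be compact. Contraction with
the perfect pairing $y^\vee\ot y\to\one$ and with its image under $f^*$ turns
$P$ into the transposition bijection
$\cD(y^\vee\ot z,f_*x)\to\cC(f^*(y^\vee\ot z),x)$. If $z$ is compact, then so
is $\bar z$, and (T1) extends bijectivity to all $y$. A second use of (T1)
extends it to all $z$.

\section{The two lemmas}

Let $s,t\in\cC$ and let $\tau\colon f_*(t\ot s)\to\one$ be any morphism.
Define, naturally in $x\in\cC$ and $y\in\cD$,
\[
\Phi^\tau\colon\cC(x,s\ot\bar y)\to\cD(f_*(t\ot x),y),\qquad
g\mapsto(\tau\ot y)\circ\pi_{t\ot s,y}^{-1}\circ f_*(t\ot g).
\]
If $\Phi^\tau$ is bijective for all $x$ and $y$, it is an adjunction
$f_*(t\ot-)\dashv s\ot f^*(-)$. Let
$\tau'=\tau\circ f_*\sigma\colon f_*(s\ot t)\to\one$ be the flip of $\tau$. In
$\Phi^{\tau'}$ the roles of $s$ and $t$ are exchanged.

\begin{lem}[Symmetry]\label{sym}
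The map $\Phi^\tau$ is an adjunction if and only if $\Phi^{\tau'}$ is. Both are
adjunctions if $f_*(t\ot-)$ preserves compact objects and $\Phi^\tau$ is
bijective for $y=\one$ and all $x$.
\end{lem}

\begin{proof}
Let $e\colon c\ot c'\to\one$ be a perfect pairing in $\cC$. Put
$b=f_*(t\ot c)$ and $a=f_*(c'\ot s)$. Let $m\colon b\ot a\to f_*(t\ot s)$ be
the map with transpose
\begin{equation}\label{mu}
\mu\colon\ \bar b\ot\bar a\xrightarrow{\ \eps\ot\eps\ }t\ot c\ot c'\ot s
\xrightarrow{\ t\ot e\ot s\ }t\ot s .
\end{equation}
This gives a pairing $p=p(\tau,e)=\tau m\colon b\ot a\to\one$ in $\cD$.

We show that $\Phi^\tau$ at $x=c\ot\bar z$ is contraction with $p$. Given
$h\colon z\to a\ot y$, put
\[
g=e_\sharp(Ph)=(e\ot s\ot\bar y)(c\ot\eps\ot\bar y)(c\ot\bar h)
\colon\ c\ot\bar z\to s\ot\bar y.
\]
The maps $f_*(t\ot g)\circ\pi_{t\ot c,z}$ and
$\pi_{t\ot s,y}\circ(m\ot y)(b\ot h)$ are equal, because their transposes are
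\begin{align*}
(t\ot g)(\eps\ot\bar z)
 &=(t\ot e\ot s\ot\bar y)(\eps\ot\eps\ot\bar y)(\bar b\ot\bar h)
 =(\mu\ot\bar y)(\bar b\ot\bar h),\\
(\eps\ot\bar y)(\bar m\ot\bar y)(\bar b\ot\bar h)
 &=(\mu\ot\bar y)(\bar b\ot\bar h).
\end{align*}
Composing both maps with $(\tau\ot y)\circ\pi_{t\ot s,y}^{-1}$ gives
\[
\Phi^\tau\bigl(e_\sharp(Ph)\bigr)\circ\pi_{t\ot c,z}=p_\sharp(h).
\]
Here $e_\sharp$, $P$ and $\pi$ are invertible. So, for each $y$ and $z$,
\begin{equation}\label{key}
\Phi^\tau\text{ is bijective at }(c\ot\bar z,\,y)
\iff p_\sharp\text{ is bijective at }(z,y).
\end{equation}
Every compact object occurs as $c$, and by (T1) it suffices to test
$\Phi^\tau$ on compact $x$. Hence
\begin{equation}\label{crit}
\Phi^\tau\text{ is an adjunction}
\iff p(\tau,e)\text{ is perfect for every perfect }e.
\end{equation}

Replacing $(\tau,e)$ by $(\tau',e\sigma)$ reverses the order of the tensor
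factors in \eqref{mu}. Since $f^*$ is symmetric monoidal and $\eps$ is natural,
$p(\tau',e\sigma)$ is therefore the flip of $p(\tau,e)$, once we identify
$f_*(s\ot c')$ with $a$ and $f_*(c\ot t)$ with $b$ by $f_*\sigma$. By (P2), the
right side of \eqref{crit} holds for $\tau$ if and only if it holds for
$\tau'$. This is the first assertion.

Under the hypotheses of the second assertion, $b$ is rigid, and $p_\sharp$ is
bijective for $y=\one$ by \eqref{key}. So $p$ is perfect by (P1), and
\eqref{crit} applies.
\end{proof}

\begin{lem}[Products]\label{prod}
Let $\cT$ be rigidly-compactly generated and $b\in\cT$. If the functor
$\cT(\one,-\ot b)$ preserves products, then $b$ is compact.
\end{lem}

\begin{proof}
The map $\ev_\sharp\colon\cT(\one,x^\vee\ot b)\to\cT(x,b)$ is natural in $x$
and bijective for compact $x$. Both sides are cohomological in $x$. Both turn
coproducts into products, the left side by the hypothesis and
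$(\coprod x_i)^\vee=\prod x_i^\vee$. By (T1) the map is bijective for all $x$.
Take $x=b$ and apply (P3).
\end{proof}

\section{Proof of Theorem~\ref{A}}

\subsection*{The equivalences}
We have (c)$\Leftrightarrow$(d)$\Leftrightarrow$(e) by (T2) and (T3). Left
adjoints preserve coproducts and right adjoints preserve products, so
(f)$\Rightarrow$(d), (a)$\Rightarrow$(b) and (g)$\Rightarrow$(b). Two steps
remain.

\smallskip
(e)$\Rightarrow$(a), (f), (g). Take $t=\one$ and $s=\omega$, and let
$\tau\colon f_*\omega\to\one$ be the counit of $f_*\dashv f^{(1)}$. For
$y=\one$, the map $\Phi^\tau$ is the bijection
$\cC(x,\omega)\to\cD(f_*x,\one)$ of that adjunction. So Lemma~\ref{sym} gives
both
\[
f_*\dashv\omega\ot f^*(-)\qquad\text{and}\qquad f_*(\omega\ot-)\dashv f^*.
\]
The first adjunction gives (f), by uniqueness of adjoints. The second gives
(a). It also gives (g), since $[\omega,f^{(1)}(-)]$ is another right adjoint of
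$f_*(\omega\ot-)$.

\smallskip
(b)$\Rightarrow$(e). Let $c\in\cC$ be compact. By \eqref{proj}, naturally in
$y$,
\[
\cD(\one,y\ot f_*c)\cong\cC(\one,c\ot f^*y)\cong\cC(c^\vee,f^*y).
\]
This functor preserves products, so $f_*c$ is compact by Lemma~\ref{prod}.

\subsection*{The formulas}
By uniqueness of adjoints, the two adjunctions above give the left-hand
isomorphisms of \eqref{F1} and \eqref{F2}. Explicitly, the first is the map
$\gamma_y\colon\omega\ot\bar y\to f^{(1)}y$ adjoint to
$\Phi^\tau(\id)=(\tau\ot y)\pi^{-1}$. For any left adjoint $f_{(1)}$ of $f^*$,
with unit $\eta$, the second is
\[
\Phi^{\tau'}(\eta_x)\colon\ f_*(\omega\ot x)
\xrightarrow{f_*(\omega\ot\eta_x)}f_*(\omega\ot f^*f_{(1)}x)
\xrightarrow{\pi^{-1}}f_*\omega\ot f_{(1)}x
\xrightarrow{\tau\ot\id}f_{(1)}x .
\]
Up to the order of tensor factors, these are the definitions of the canonical
maps in \cite[Prop.~3.2 and (3.19)]{BDS}.

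The left-hand isomorphisms of \eqref{F3}--\eqref{F5} follow by substitution:
\begin{gather*}
f^{(1)}(y\ot z)\cong\omega\ot\bar y\ot\bar z\cong f^{(1)}y\ot\bar z,\\
f_{(1)}x\ot y\cong f_*(\omega\ot x)\ot y\overset{\pi}{\cong}
f_*(\omega\ot x\ot\bar y)\cong f_{(1)}(x\ot\bar y),\\
f_{(1)}(x\ot\bar y)\cong f_*(\omega\ot x\ot\bar y)\cong f_*(x\ot f^{(1)}y).
\end{gather*}
The last two are defined in this way in \cite{BDS}. For the first, \cite{BDS}
uses the unique map $k\colon f^{(1)}y\ot\bar z\to f^{(1)}(y\ot z)$ with
$\tau_{y\ot z}\circ f_*k\circ\pi=\tau_y\ot z$, where
$\tau_y\colon f_*f^{(1)}y\to y$ is the counit. This agrees with ours, that is,
$k\circ(\gamma_y\ot\bar z)=\gamma_{y\ot z}$. Indeed,
$\pi_{\omega,y\ot z}=\pi_{\omega\ot\bar y,z}\circ(\pi_{\omega,y}\ot z)$,
because both have transpose $\eps\ot\bar y\ot\bar z$. By this and the
naturality of $\pi$, the bijection
$l\mapsto\tau_{y\ot z}\circ f_*l\circ\pi_{\omega,y\ot z}$ sends both
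$k\circ(\gamma_y\ot\bar z)$ and $\gamma_{y\ot z}$ to $\tau\ot y\ot z$.

As in \cite{FHM,BDS}, the right-hand column of \eqref{F1}--\eqref{F5} is
obtained by taking right adjoints of both sides in the left-hand column. In
\eqref{F3}--\eqref{F5}, fixing the first variable gives the upper formula, and
fixing the second gives the lower one. The results are natural in the fixed
variable because the adjunctions are. Finally, \eqref{F2} and \eqref{F1} give
$f^*y\cong[\omega,f^{(1)}y]\cong[\omega,\omega\ot f^*y]$, and $y=\one$ gives
$\one\cong[\omega,\omega]$. \qed

\section{Proofs of Theorem~\ref{B} and Corollary~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{B}]
(W1)$\Rightarrow$(W3). In either form of (W1), $f_{(1)}$ preserves products.
Hence so does $\cD(\one,f_{(1)}-)\cong\cC(\one,-\ot\omega)$, and $\omega$ is
compact by Lemma~\ref{prod}.

(W3)$\Rightarrow$(W4). If $\omega$ is rigid, then
$\omega^\vee\ot\omega\cong[\omega,\omega]\cong\one$.

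(W4)$\Rightarrow$(W5). Take $u=\omega$ and use \eqref{F2}.

(W5)$\Rightarrow$(W1), in both forms. The functor $f_*(u\ot-)$ has the left
adjoint $u^{-1}\ot f^*(-)$.

(W4)$\Rightarrow$(W6). Define functors by \eqref{tower}. Compose the
adjunctions $f^*\dashv f_*\dashv\omega\ot f^*(-)$ with the mutually inverse
equivalences $\omega^{\ot n}\ot-$ and $\omega^{\ot-n}\ot-$. This gives
$f^{(n)}\dashv f_{(-n)}\dashv f^{(n+1)}$ for every $n$.

(W6)$\Rightarrow$(W2)$\Rightarrow$(W3). The three forms of (W2) are equivalent
by (T2) and (T3). The first is part of (W6). The third makes
$\omega=f^{(1)}\one$ compact.

So (W1)--(W6) are equivalent, and the chain is \eqref{tower} by uniqueness of
adjoints. Each member has adjoints on both sides, so it preserves products and
coproducts. By (T3), each member then preserves compact objects.

The functor $f_*$ is faithful if and only if every $\eps_x$ is an epimorphism,
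and epimorphisms in a triangulated category split. In that case $x$ is a
retract of $f^*f_*x$. Conversely, a split epimorphism $f^*y\to x$ factors
through $\eps_x$, which is then an epimorphism. So the two forms of (S1) agree.
They imply (S2) because $f^*$ preserves compact objects. Taking $c=\one$ shows
(S2)$\Rightarrow$(S3). Finally, $f_*(\omega\ot-)\cong f_{(1)}$ preserves
compact objects by (T3), so (S3) implies that $\omega$ is compact.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
The chain $f^*\dashv f_*\dashv f^{(1)}$ always exists. If it extends at one
end, it extends at both ends, by (a)$\Leftrightarrow$(c). If the resulting
chain of five functors extends at one end, then (W1) or (W2) holds, and hence
so does (W6).
\end{proof}

\end{document}
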